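\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\Flags}{\mathsf{Fl}}
\newcommand{\Leq}{\trianglelefteq}
\newcommand{\NLeq}{\ntrianglelefteq}
\newcommand{\Int}{\mathcal{I}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cut}{cut}

\title{The order dimension of dominance lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order dimension of the lattice of the partitions of an integer $n$ under dominance is
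determined: it equals $\lfloor 2\sqrt{(n+1)/3} \rfloor - 1$. The dimension is also obtained
exactly when the number of parts is bounded. Both formulas come from a min-max theorem valid
for every interval of a dominance lattice: the dimension of the interval is the greatest rank
of a Boolean lattice it contains as a subposet. The proof is constructive and encodes
partitions by words of integers of optimal length, compared componentwise.
\end{abstract}

\section*{Introduction}
The dominance order on the partitions of an integer $n$ is one of the basic partial orders of
algebraic combinatorics. It decides which Kostka numbers are nonzero, which margins a binary
matrix can have, and which nilpotent conjugacy classes of matrices lie in the closure of a
given one. Brylawski~\cite{Bry73} showed that it forms a lattice, denoted here by $\Dom(n)$.
The M\"obius function~\cite{Bry73,Gre88} and the longest chains~\cite{GK86} of this lattice
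have been known for decades.

This work deals with another classical invariant, the order dimension of Dushnik and
Miller~\cite{DM41}. This is the least $d$ such that the elements of a poset can be encoded by
words of $d$ integers, the order becoming the componentwise one. For $\Dom(n)$, it is the
least number of numerical statistics needed to characterize dominance. The dimension is known
for multinomial lattices~\cite{Fla93}, for the Bruhat orders of types $A$ and
$B$~\cite{Rea02}, and for the weak orders of classical types~\cite{Rea03}. For dominance
lattices, the definition by partial sums gives the upper bound $n - 1$. The closest earlier
result we know is due to Ganter~\cite{Gan22}, who proved that the breadth of $\Dom(n)$, and
hence its dimension, is unbounded. The irreducible elements of these lattices are studied
in~\cite{Bry73,BCV21,Gan22}. To our knowledge, the value of the dimension has remained open.

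We prove that for any $n \geq 1$,
\begin{equation*}
    \dim \Dom(n) = \left\lfloor 2 \sqrt{\frac{n + 1}{3}} \right\rfloor - 1,
\end{equation*}
and that the breadth of $\Dom(n)$ has the same value. The next table shows where each of the
first dimensions appears.
\begin{center}
    \begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|} \hline
        Dimension $d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
        Least $n$ with $\dim \Dom(n) = d$ & 2 & 6 & 11 & 18 & 26 & 36 & 47 & 60 & 74 & 90
        \\ \hline
    \end{tabular}
\end{center}
We also obtain the dimension of the lattice of the partitions of $n$ having at most $m$
parts, for all $n$ and $m$. Moreover, dimension and breadth coincide on every interval of
$\Dom(n)$, and an optimal encoding of such an interval can be computed in time polynomial
in~$n$.

The main objects of the proof are flags, that is, lines of the plane carrying a marked point.
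Each failure of dominance is witnessed by a flag. Flags carry a partial order whose chains
produce Boolean subposets, and each of whose antichains can be handled by one coordinate. The
passage from acyclic sets of witnesses to coordinates is the standard technique of
alternating cycles~\cite{Tro92}. The geometric step, which shows that antichains of flags are
acyclic, is a variant of a theorem of Rose~\cite{Ros58} in consumer theory: with two
commodities, the weak axiom of revealed preference implies the strong one. We give direct
proofs of both steps.

The text has three parts. Section~\ref{sec:flags} introduces flags and relates them to
intervals of dominance lattices. Section~\ref{sec:intervals} establishes the min-max theorem
for these intervals. The closed formulas are derived in Section~\ref{sec:formulas}.

\paragraph{General notations and conventions.}
We write $\N$ for the set of nonnegative integers and $[d]$ for $\{1, \dots, d\}$. Subposets
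always carry the induced order. A \Def{realization of length $d$} of a finite poset $P$ is a
map $\phi = (\phi_1, \dots, \phi_d) : P \to \N^d$ such that $x \leq y$ in $P$ if and only if
$\phi_c(x) \leq \phi_c(y)$ for all $c \in [d]$. The \Def{dimension} $\dim P$ is the least
length of a realization, so that a singleton has dimension $0$. The \Def{breadth} $\br P$ of
a finite lattice is the greatest $d$ such that the Boolean lattice of the subsets of $[d]$ is
isomorphic to a subposet of $P$.

One always has $\br P \leq \dim P$. Indeed, in a realization $\phi$ of this Boolean lattice,
each $i \in [d]$ needs an index $c$ with $\phi_c(\{i\}) > \phi_c([d] \setminus \{i\})$. Two
elements $i \ne j$ cannot share such an index, since this would give
$\phi_c(\{i\}) > \phi_c([d] \setminus \{i\}) \geq \phi_c(\{j\}) >
\phi_c([d] \setminus \{j\}) \geq \phi_c(\{i\})$.

\section{Dominance lattices and flags} \label{sec:flags}

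\subsection{Partitions and profiles}
Let $n \geq 1$. A \Def{partition} of $n$ is a weakly decreasing sequence
$\lambda = (\lambda_1, \lambda_2, \dots)$ of nonnegative integers with sum $n$. Its
\Def{parts} are its nonzero terms. The \Def{profile} of $\lambda$ is the map
$s_\lambda : \N \to \N$ defined by $s_\lambda(j) := \lambda_1 + \dots + \lambda_j$. The
profiles of the partitions of $n$ are exactly the weakly increasing concave maps
$s : \N \to \N$ such that $s(0) = 0$ and $s(j) = n$ for all large $j$.

The \Def{dominance order} is defined by $\lambda \Leq \mu$ if $s_\lambda(j) \leq s_\mu(j)$
for all $j \in \N$. The pointwise minimum of two profiles is a profile, and the partition
$(n)$ is the greatest element. The partitions of $n$ therefore form a lattice $\Dom(n)$, whose
meet is the pointwise minimum of profiles.

Until the end of Section~\ref{sec:intervals}, we fix two partitions $\alpha \Leq \beta$ of $n$
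and consider the interval
\begin{equation}
    \Int := \{\lambda \in \Dom(n) : \alpha \Leq \lambda \Leq \beta\}.
\end{equation}

\subsection{Flags of an interval}
A \Def{flag} is a triple $t = (k_t, \ell_t, r_t)$ of positive integers. The \Def{line} of $t$
is the affine map
\begin{equation}
    f_t(x) := \ell_t \, x + r_t,
\end{equation}
and the \Def{point} of $t$ is $(k_t, h_t)$, where $h_t := f_t(k_t)$. For two flags $t$ and
$u$, we write $t \to u$ when the point of $t$ lies strictly below the line of $u$, that is,
when $h_t < f_u(k_t)$. Note that $t \to t$ never holds.

We say that a partition $\lambda$ \Def{reaches} $t$ if $s_\lambda(k_t) \geq h_t$, and that
$\lambda$ \Def{avoids} $t$ if $s_\lambda(j) < f_t(j)$ for all $j \in \N$. Reaching $t$ is
preserved when going up in $\Dom(n)$, and avoiding $t$ is preserved when going down. Directly
from the definitions,
\begin{equation} \label{equ:reach_avoid}
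    \text{if a partition reaches $t$ and avoids $u$, then $t \to u$.}
\end{equation}
In particular, no partition both reaches and avoids the same flag.

Let $\Flags(\Int)$ be the set of the flags reached by $\beta$ and avoided by $\alpha$. This
set is finite because its elements satisfy $k_t \ell_t + r_t \leq n$.

\begin{Lemma} \label{lem:separation}
    Let $\lambda, \mu \in \Int$ be such that $\lambda \NLeq \mu$. Then some flag of
    $\Flags(\Int)$ is reached by $\lambda$ and avoided by $\mu$.
\end{Lemma}
\begin{proof}
    Choose $k$ with $s_\mu(k) < s_\lambda(k)$. Then $k \geq 1$ and $s_\mu(k) < n$, so that
    $\ell := \mu_{k + 1}$ is positive. The first $k$ terms of $\mu$ are at least $\ell$ and
    the other ones are at most $\ell$. Hence, for all $j \in \N$,
    \begin{equation} \label{equ:tangent}
        s_\mu(j) \leq s_\mu(k) + \ell (j - k).
    \end{equation}
    The case $j = 0$ shows that $r := s_\mu(k) - \ell k + 1$ is positive, so that
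    $t := (k, \ell, r)$ is a flag. The right side of~\eqref{equ:tangent} is $f_t(j) - 1$,
    which shows that $\mu$ avoids $t$. Since $h_t = s_\mu(k) + 1 \leq s_\lambda(k)$, the
    partition $\lambda$ reaches $t$. Finally, $t \in \Flags(\Int)$ because $\alpha \Leq \mu$
    and $\lambda \Leq \beta$.
\end{proof}

Conversely, sets of flags define partitions.

\begin{Lemma} \label{lem:cut}
    For any $\gamma \in \Dom(n)$ and any finite set $T$ of flags, the map
    \begin{equation}
        j \mapsto \min \bigl(\{s_\gamma(j)\} \cup \{f_u(j) - 1 : u \in T\}\bigr)
    \end{equation}
    is the profile of a partition $\cut(\gamma, T)$ of $n$. Moreover,
    \begin{enumerate}
        \item[(i)] $\cut(\gamma, T)$ is the greatest partition $\lambda \Leq \gamma$
        avoiding all the flags of $T$;
        \item[(ii)] $\cut(\gamma, T)$ reaches a flag $t$ if and only if $\gamma$ reaches $t$
        and $t \to u$ for all $u \in T$.
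    \end{enumerate}
\end{Lemma}
\begin{proof}
    This map is a minimum of weakly increasing concave maps from $\N$ to $\N$, so it has the
    same properties. It vanishes at $0$. It equals $n$ for all large $j$ because each $f_u$
    has a positive slope. It is therefore a profile. Points (i) and (ii) hold because an
    integer is less than $f_u(j)$ if and only if it is at most $f_u(j) - 1$.
\end{proof}

\section{A min-max theorem for intervals} \label{sec:intervals}

\subsection{The poset of flags}
For two flags $t$ and $u$, we write $t \prec u$ if $k_t < k_u$, $t \to u$, and $u \to t$. When
$k_t < k_u$, the last two conditions read
\begin{equation} \label{equ:slopes}
    \ell_u < \frac{h_u - h_t}{k_u - k_t} < \ell_t,
\end{equation}
or equivalently,
\begin{equation} \label{equ:intercepts}
    k_t (\ell_t - \ell_u) < r_u - r_t < k_u (\ell_t - \ell_u).
\end{equation}
In particular, $t \prec u$ implies $\ell_t > \ell_u$ and $h_t < h_u$.

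\begin{Lemma} \label{lem:order}
    The relation $\prec$ is a strict partial order on flags.
\end{Lemma}
\begin{proof}
    It is irreflexive by definition. Assume that $t \prec u$ and $u \prec v$. By
    \eqref{equ:slopes}, the segment joining the points of $t$ and $u$ and the segment joining
    the points of $u$ and $v$ both have slopes strictly between $\ell_v$ and $\ell_t$. Since
    $k_t < k_u < k_v$, the slope of the segment joining the points of $t$ and $v$ is a convex
    combination of these two slopes. It also lies strictly between $\ell_v$ and $\ell_t$, so
    that $t \prec v$.
\end{proof}

From now on, chains and antichains of flags refer to $\prec$.

\paragraph{Chains.}
The lower bound on the dimension comes from the following construction.

\begin{Proposition} \label{prop:chains}
    Let $t_1 \prec \dots \prec t_d$ be a chain of $\Flags(\Int)$, and for $J \subseteq [d]$
    let
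    \begin{equation}
        \nu_J := \cut\bigl(\beta, \{t_j : j \in [d] \setminus J\}\bigr).
    \end{equation}
    Then $J \mapsto \nu_J$ is an isomorphism from the Boolean lattice of the subsets of $[d]$
    to a subposet of $\Int$.
\end{Proposition}
\begin{proof}
    Since $\alpha \Leq \beta$ and $\alpha$ avoids every $t_j$, Point (i) of
    Lemma~\ref{lem:cut} shows that $\nu_J \in \Int$. It also shows that $J \subseteq J'$
    implies $\nu_J \Leq \nu_{J'}$. By Lemma~\ref{lem:order}, we have $t_i \to t_j$ if and only
    if $i \ne j$. As $\beta$ reaches every $t_i$, Point (ii) of Lemma~\ref{lem:cut} shows that
    $\nu_J$ reaches $t_i$ if and only if $i \in J$. Hence $\nu_J \Leq \nu_{J'}$ implies
    $J \subseteq J'$.
\end{proof}

For instance, for $\Int = \Dom(11)$, the chain $(1,4,1) \prec (2,2,4) \prec (4,1,7)$ gives
\begin{equation}
\begin{aligned}
    \nu_\emptyset &= (4,3,2,1,1), & \nu_{\{1,2,3\}} &= (11), \\
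    \nu_{\{1\}} &= (5,2,2,1,1), & \nu_{\{2,3\}} &= (4,4,3), \\
    \nu_{\{2\}} &= (4,4,1,1,1), & \nu_{\{1,3\}} &= (5,2,2,2), \\
    \nu_{\{3\}} &= (4,3,2,2), & \nu_{\{1,2\}} &= (7,1,1,1,1).
\end{aligned}
\end{equation}

\paragraph{Antichains.}
The definition of an antichain only forbids cycles of length two for the relation $\to$. The
next result shows that longer cycles are then excluded as well.

\begin{Proposition} \label{prop:antichains}
    Any finite antichain $A$ of flags admits an enumeration $t_1, \dots, t_p$ such that
    $t_i \to t_j$ implies $i < j$.
\end{Proposition}
\begin{proof}
    It is enough to find, when $A$ is nonempty, a flag $u \in A$ such that $t \to u$ holds for
    no $t \in A$. One then sets $t_1 := u$ and enumerates $A \setminus \{u\}$ by induction.

    Consider the lower convex hull of the points of the flags of $A$. This is a convex
    polygonal line, possibly reduced to one point, going from the least abscissa to the
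    greatest one, and all these points lie on or above it. Its vertices, read from left to
    right, are the points of some flags $u_1, \dots, u_e$ of $A$ with
    $k_{u_1} < \dots < k_{u_e}$. For $i \in [e - 1]$, let $\sigma_i$ be the slope of the edge
    joining the points of $u_i$ and $u_{i + 1}$. Set also $\sigma_0 := -\infty$ and
    $\sigma_e := +\infty$.

    Let $i \in [e]$ be the least index such that $\ell_{u_i} \leq \sigma_i$. It exists since
    $e$ satisfies this inequality. Suppose that $\ell_{u_i} < \sigma_{i - 1}$. Then $i \geq 2$
    and, by minimality of $i$,
    \begin{equation}
        \ell_{u_i} < \sigma_{i - 1} < \ell_{u_{i - 1}}.
    \end{equation}
    By~\eqref{equ:slopes}, this means that $u_{i - 1} \prec u_i$, which is impossible in an
    antichain. Therefore $\sigma_{i - 1} \leq \ell_{u_i} \leq \sigma_i$. By convexity, the
    polygonal line lies weakly above the line of $u_i$, and so do the points of all the flags
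    of $A$. The flag $u := u_i$ has the required property.
\end{proof}

\subsection{Optimal realizations}
Let $\delta(\Int)$ be the greatest number of elements of a chain of $\Flags(\Int)$. The
\Def{level} of $t \in \Flags(\Int)$ is the greatest number of elements of a chain of
$\Flags(\Int)$ ending at $t$. For any $c \in [\delta(\Int)]$, the flags of level $c$ form an
antichain, as in Mirsky's decomposition~\cite{Mir71}. Let $t^c_1, \dots, t^c_{p_c}$ be an
enumeration of this antichain given by Proposition~\ref{prop:antichains}. We define
$\phi_c : \Int \to \N$ by
\begin{equation}
    \phi_c(\lambda) :=
    \max \bigl(\{0\} \cup \{i \in [p_c] : \lambda \text{ reaches } t^c_i\}\bigr).
\end{equation}

\begin{Theorem} \label{thm:intervals}
    For any interval $\Int$ of a dominance lattice, the map
    $(\phi_1, \dots, \phi_{\delta(\Int)})$ is a realization of $\Int$. Moreover,
    \begin{equation}
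        \dim \Int = \br \Int = \delta(\Int).
    \end{equation}
\end{Theorem}
\begin{proof}
    Let $\lambda, \mu \in \Int$. If $\lambda \Leq \mu$, then $\mu$ reaches every flag reached
    by $\lambda$, so that $\phi_c(\lambda) \leq \phi_c(\mu)$ for all $c$.

    Assume now that $\lambda \NLeq \mu$. By Lemma~\ref{lem:separation}, some flag $t^c_i$ is
    reached by $\lambda$ and avoided by $\mu$. We have $\phi_c(\lambda) \geq i$. If $\mu$
    reaches $t^c_j$, then $t^c_j \to t^c_i$ by~\eqref{equ:reach_avoid}, so that $j < i$. Hence
    $\phi_c(\mu) < i \leq \phi_c(\lambda)$.

    The map is therefore a realization, and $\dim \Int \leq \delta(\Int)$.
    Proposition~\ref{prop:chains} gives $\delta(\Int) \leq \br \Int$, and
    $\br \Int \leq \dim \Int$ holds for any finite lattice.
\end{proof}

For instance, for $\Int = \Dom(6)$, the flags of level $2$ are $t^2_1 = (3,1,3)$ and
$t^2_2 = (2,1,4)$. The coordinate $\phi_2$ takes the value $2$ on the partitions with at most
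two parts, $1$ on those with three parts, and $0$ on the other ones. It detects that
$(3,3) \NLeq (4,1,1)$ and that $(2,2,2) \NLeq (3,1,1,1)$.

Observe that $\Flags(\Int)$ has at most $n^3$ elements, and that avoidance only has to be
tested for $j \leq n$. The levels are computed by a longest path algorithm, and the
enumerations by topological sorting. Thus $\dim \Int$, and the word encoding any given element
of $\Int$, are computed in time polynomial in $n$ without listing the elements of $\Int$.

\section{Closed formulas} \label{sec:formulas}

\subsection{Chains ending at a given flag}
By Theorem~\ref{thm:intervals}, it remains to find the longest chains of flags. This is where
integrality matters. If $t \prec u$, then~\eqref{equ:intercepts} places an integer strictly
between two other ones, so that
\begin{equation} \label{equ:gap}
    (k_u - k_t)(\ell_t - \ell_u) \geq 2.
\end{equation}
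At each step of a chain, either the slope drops by at least $2$ or the abscissa grows by at
least $2$. The parameter $q$ below counts the steps at which the slope drops by only $1$.

\begin{Proposition} \label{prop:levels}
    Let $t$ be a flag and $d \geq 1$. There is a chain of $d$ flags ending at $t$ if and only
    if there is an integer $q$ such that $0 \leq q \leq d - 1$,
    \begin{equation} \label{equ:levels}
        k_t \geq d + q, \qquad \text{and} \qquad r_t \geq d^2 - q(d - q).
    \end{equation}
\end{Proposition}
\begin{proof}
    We begin with a computation. Let $Q$ be a subset of $[d - 1]$ with $q$ elements. For
    $i \in [d]$, let $c_i$ be the number of elements of $Q$ less than $i$. For
    $i \in [d - 1]$, let $b_i := 1$ if $i \in Q$ and $b_i := 2$ otherwise. Then
    \begin{equation}
        \sum_{i \in [d - 1]} (i + c_i) \, b_i
        = d(d - 1) - \sum_{i \in Q} i + \sum_{i \in Q} c_i
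        + 2 \sum_{i \in [d - 1] \setminus Q} c_i.
    \end{equation}
    We have $\sum_{i \in Q} c_i = \binom{q}{2}$ and
    $\sum_{i \in Q} i \leq q(d - 1) - \binom{q}{2}$, and the last sum is nonnegative. Hence
    \begin{equation} \label{equ:sum}
        \sum_{i \in [d - 1]} (i + c_i) \, b_i \geq d(d - 1) - q(d - q),
    \end{equation}
    with equality when $Q$ consists of the $q$ greatest elements of $[d - 1]$.

    Let $t_1 \prec \dots \prec t_d = t$ be a chain, and write $t_i = (k_i, \ell_i, r_i)$. Take
    \begin{equation}
        Q := \{i \in [d - 1] : \ell_i - \ell_{i + 1} = 1\}.
    \end{equation}
    Then $\ell_i - \ell_{i + 1} \geq b_i$ for all $i \in [d - 1]$. By~\eqref{equ:gap}, we have
    $k_{i + 1} - k_i \geq 2$ for all $i \in Q$, so that $k_i \geq i + c_i$ for all
    $i \in [d]$. In particular, $k_d \geq d + q$. By~\eqref{equ:intercepts},
    $r_{i + 1} - r_i \geq (i + c_i) b_i + 1$. Summing these inequalities, and using
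    $r_1 \geq 1$ and~\eqref{equ:sum}, we obtain
    \begin{equation}
        r_d \geq 1 + (d - 1) + d(d - 1) - q(d - q) = d^2 - q(d - q).
    \end{equation}

    Conversely, assume that $q$ satisfies the conditions of the statement, and let $Q$ consist
    of the $q$ greatest elements of $[d - 1]$. Set $(k_d, \ell_d, r_d) := t$ and, for $i$ going
    down from $d - 1$ to $1$,
    \begin{equation}
        k_i := i + c_i, \qquad
        \ell_i := \ell_{i + 1} + b_i, \qquad
        r_i := r_{i + 1} - k_i b_i - 1.
    \end{equation}
    The least of the $r_i$ is $r_1$, and the equality case of~\eqref{equ:sum} gives
    \begin{equation}
        r_1 = r_t - \bigl(d^2 - q(d - q)\bigr) + 1 \geq 1.
    \end{equation}
    Each $t_i := (k_i, \ell_i, r_i)$ is therefore a flag. For $i \in [d - 1]$, the difference
    $k_{i + 1} - k_i$ is at least $1$, and it is at least $2$ if $i \in Q$. For $i = d - 1$,
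    this uses $k_d \geq d + q = d + c_d$. In all cases $(k_{i + 1} - k_i) b_i \geq 2$, whence
    \begin{equation}
        k_i b_i < r_{i + 1} - r_i < k_{i + 1} b_i.
    \end{equation}
    By~\eqref{equ:intercepts}, $t_1 \prec \dots \prec t_d = t$.
\end{proof}

\subsection{Partitions with a bounded number of parts}
For $m \geq 1$, let $\Dom(n, m)$ be the set of the partitions of $n$ with at most $m$ parts.
These are the $\lambda \in \Dom(n)$ such that $s_\lambda(m) = n$. This set is nonempty, closed
upwards, and closed under meets. It is therefore an interval of $\Dom(n)$ with greatest
element $(n)$.

\begin{Theorem} \label{thm:bounded}
    For any $n, m, d \geq 1$, one has $\dim \Dom(n, m) \geq d$ if and only if $d \leq m - 1$
    and
    \begin{equation}
        n \geq d(d + 1) - q_0 (d - 1 - q_0),
        \qquad \text{where} \qquad
        q_0 := \min \left\{\left\lfloor \frac{d - 1}{2} \right\rfloor, m - 1 - d\right\}.
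    \end{equation}
\end{Theorem}
\begin{proof}
    Let $\Int := \Dom(n, m)$ and let $\alpha$ be its least element. We first show that
    $\Flags(\Int)$ contains a chain of $d$ flags if and only if there is an integer $q$ such
    that
    \begin{equation} \label{equ:conditions}
        0 \leq q \leq d - 1, \qquad d + q \leq m - 1, \qquad
        n \geq d(d + 1) - q(d - 1 - q).
    \end{equation}

    Let $t$ be the last flag of such a chain. Since $(n)$ reaches $t$ and $\alpha$ avoids $t$,
    we have $f_t(k_t) \leq n = s_\alpha(m) < f_t(m)$, so that $k_t \leq m - 1$. The integer $q$
    given by Proposition~\ref{prop:levels} satisfies $d + q \leq k_t \leq m - 1$ and
    \begin{equation}
        n \geq h_t \geq k_t + r_t \geq d + q + d^2 - q(d - q) = d(d + 1) - q(d - 1 - q).
    \end{equation}

    Conversely, let $q$ satisfy~\eqref{equ:conditions}. Then
    $n - d - q \geq d^2 - q(d - q) > 0$. Hence $t := (d + q, 1, n - d - q)$ is a flag which
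    satisfies~\eqref{equ:levels}, and $h_t = n$. Proposition~\ref{prop:levels} provides a
    chain $t_1 \prec \dots \prec t_d = t$, and we check that each $t_i$ belongs to
    $\Flags(\Int)$. Since $h_{t_i} \leq h_t = n$, the partition $(n)$ reaches $t_i$. Next,
    $f_{t_i}(k_t) \geq n$, because either $t = t_i$ or $t \to t_i$. As $k_t < m$, this gives
    $f_{t_i}(m) > n$. The profile of $\cut((n), \{t_i\})$ thus takes the value $n$ at $m$, so
    this partition belongs to $\Int$. It avoids $t_i$, and therefore so does $\alpha$.

    The first two conditions of~\eqref{equ:conditions} admit a solution if and only if
    $d \leq m - 1$. In this case, since $q \mapsto q(d - 1 - q)$ is concave and symmetric about
    $(d - 1)/2$, its maximum over these solutions is attained at $q_0$. The statement now
    follows from Theorem~\ref{thm:intervals}.
\end{proof}

For $m \geq 2$, the case $d = m - 1$ shows that the usual realization of $\Dom(n, m)$, by the
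first $m - 1$ partial sums, has optimal length exactly when $n \geq m(m - 1)$. Besides,
conjugation of partitions reverses the dominance order~\cite{Bry73}, and a poset has the same
dimension as its dual. Theorem~\ref{thm:bounded} therefore also gives the dimension of the
lattice of the partitions of $n$ whose parts are at most $m$.

\subsection{The full dominance lattice}
We can now prove the formula announced in the introduction.

\begin{Theorem} \label{thm:main}
    For any $n \geq 1$,
    \begin{equation}
        \dim \Dom(n) = \br \Dom(n)
        = \left\lfloor 2 \sqrt{\frac{n + 1}{3}} \right\rfloor - 1.
    \end{equation}
\end{Theorem}
\begin{proof}
    The first equality is a case of Theorem~\ref{thm:intervals}. Let $d \geq 1$ and choose
    $m \geq \max \{n, 2d\}$. Then $\Dom(n, m) = \Dom(n)$, and
    $q_0 = \lfloor (d - 1)/2 \rfloor$ in Theorem~\ref{thm:bounded}. Hence
    $\dim \Dom(n) \geq d$ if and only if
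    \begin{equation}
        d(d + 1) - n \leq \left\lfloor \frac{(d - 1)^2}{4} \right\rfloor.
    \end{equation}
    The left side is an integer, so the floor can be removed. The inequality then becomes
    $3(d + 1)^2 \leq 4(n + 1)$. This last condition also holds for $d = 0$. The dimension is
    therefore the greatest $d \geq 0$ such that $d + 1 \leq 2\sqrt{(n + 1)/3}$.
\end{proof}

Equivalently, for $d \geq 1$, the Boolean lattice of rank $d$ first appears as a subposet of a
dominance lattice at $n = \lceil 3(d + 1)^2/4 \rceil - 1$. A finite lattice has a planar Hasse
diagram if and only if its dimension is at most $2$~\cite{BFR72}, so Theorem~\ref{thm:main}
shows in particular that $\Dom(n)$ is planar exactly when $n \leq 10$.

\end{document}
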